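\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Boundary conditions and boundary spectra\\[2mm]
in Toda theories and minimal models}\\[1cm]
{\bf Abstract}
\end{center}

For every simply-laced Lie algebra, every symmetry of its Dynkin diagram and every central charge not exceeding the rank, we classify the limits of disc one-point functions in the $W$ minimal models, and show that they are Toda one-point functions at imaginary coupling. We then prove that the annulus amplitudes grow with the level with exponent $\dim K_1\backslash G/K_2$, where the $K_j$ stabilise conjugacy classes attached to the two boundaries. When generic conjugates of $K_1$ and $K_2$ meet only in the centre, we also determine the limiting density of boundary fields. In the unitary models it is supported on bands given by the multiplicative Horn problem.

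\tableofcontents

\section{Introduction}

A family of rational conformal field theories (CFTs) can converge to a theory with a continuous spectrum. Such a limit describes a non-compact model through data that are under complete control, and it regularises quantities that would otherwise be infinite. The basic example is the $c=1$ limit of the unitary Virasoro minimal models~\cite{RW}, which is also a limit of Liouville theory~\cite{Sch}. Its extended branes have open string spectra that consist of bands~\cite{FS}.

At higher rank, boundary conditions of Toda theory were found by Fateev and Ribault~\cite{FR}. They noticed that the annulus amplitudes are unexpectedly divergent, and attributed this to infinite fusion multiplicities. Fredenhagen~\cite{F} showed that the $sl(n)$ one-point functions at $c=n-1$ are limits of one-point functions of unitary $W_n$ minimal models, taken along particular sequences of boundary labels. From the twisted boundary states at odd $n$ he extracted a proposal for twisted Toda one-point functions. He left the boundary spectrum open, but suggested that it should have bands and that it might explain the divergences of~\cite{FR}.

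The unitary limit has since been interpreted as a continuous orbifold, with the boundary spectra worked out for $n=2$~\cite{GS}. Bulk limits of non-unitary Virasoro models were studied in~\cite{McE,RS,BERW}, and bulk Toda theory at imaginary coupling in~\cite{DEI}. Boundary Toda theory has been approached through the Cardy--Lewellen equations~\cite{Sar} and through the path integral~\cite{CH}. A bootstrap solution of boundary Liouville theory at $c\leq1$ was given in~\cite{BGPT}. To our knowledge, at higher rank the comparison of boundary conditions has not been taken beyond~\cite{F}, and the spectrum between two extended branes has not been determined.
\smallskip

We obtain three results. They hold for every simple simply-laced Lie algebra of rank $r$, every diagram automorphism, and every $c\leq r$.

The first is a classification of all limits of the one-point functions, eq.~\eqref{result1}. The non-zero limits are exactly the members of one family of Toda one-point functions. This family contains those of~\cite{FR,F} and further ones, already for $sl(3)$. The second is the exact degree of divergence of the annulus amplitude for two branes of arbitrary degeneracy, eq.~\eqref{result2}. The third is the limiting density of boundary fields, eqs.~\eqref{result3} and~\eqref{density}. It requires a condition on the two branes, which holds in particular when one is non-degenerate and the other is not point-like. For the unitary models it gives the bands expected in~\cite{F}.

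Section~2 introduces the Toda one-point functions, and section~3 the boundary states of the minimal models. We take the limit of the one-point functions in section~4 and of the annulus amplitudes in section~5, and conclude in section~6. Three appendices contain the distribution of the labels, the twisted S-matrix, and two estimates.

\section{Boundary Toda theory}

We first fix our conventions, and then write down the one-point functions that we shall recover from the minimal models.

\subsection{Conventions}

Let $\mathfrak g$ be simple and simply-laced, with rank $r$, Coxeter number $h$ and compact simply connected group $G$. Its weight space $V$ contains the fundamental Weyl chamber $V_+$ and the root and weight lattices $L_R\subset L_W$, of index $z$. There are $N$ positive roots $e$, with $e^2=2$. The Weyl group is $W$ and the Weyl vector is $\rho$.

Let $\sigma$ be a symmetry of the Dynkin diagram, possibly the identity. Its fixed space $V^\sigma$ has dimension $m$, and $\pr$ is the orthogonal projection onto it. The centraliser $W^\sigma\subset W$ of $\sigma$ is a reflection group on $V^\sigma$, and $\epsilon$ denotes the determinant on $V^\sigma$. The symmetric sublattices $L_W^\sigma$ and $L_R^\sigma$ are dual to $M_R=\pr L_R$ and $M_W=\pr L_W$, respectively. If $o$ is the product of the lengths $|O|$ of the $\sigma$-orbits $O$ of nodes, then $|M_R/L_R^\sigma|=o$, and therefore
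\begin{equation}\label{vol}
(\vol L_W^\sigma)^2=o/z_\sigma\ ,\qquad
z_\sigma:=|L_W^\sigma/L_R^\sigma|=|M_W/M_R|\ .
\end{equation}

The group $\widehat W=W^\sigma\ltimes M_R$ is the Weyl group of the $\sigma$-twisted affine algebra~\cite{Kac}. We call its open alcove $C_\sigma$. Write $a\in V^\sigma$ as $\sum_{i=1}^m a_i\pr\omega_i$, with one fundamental weight $\omega_i$ from each orbit. Then $a\in pC_\sigma$ if and only if the labels
\begin{equation}\label{labels}
a_1,\dots,a_m\qquad\text{and}\qquad a_0=p-\sum_{i=1}^m d_ia_i
\end{equation}
are positive. Here $d_0=1,d_1,\dots,d_m$ are the dual Kac labels. For twisted $A_{2m}$ they are $d_1=\dots=d_m=2$. Finally we set
\begin{equation}
J_\sigma(x,y)=\sum_{w\in W^\sigma}\epsilon(w)e^{-2\pi i(wx,y)}\ ,\qquad
\chi^\sigma_\lambda(y)=\frac{J_\sigma(\lambda,y)}{J_\sigma(\rho,y)}\ .
\end{equation}
For $\sigma=1$ we drop the index $\sigma$. All highest weights are shifted by the Weyl vector, so $\chi_\lambda$ is the character of the representation $\cR_\lambda$ with highest weight $\lambda-\rho$. The Weyl denominator is
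\begin{equation}
\Delta(y)=\prod_{e>0}2\sin\pi(e,y)=i^NJ(\rho,y)\ .
\end{equation}

\subsection{One-point functions}

Toda theory with coupling $b$ has $c=r+12Q^2$, where $Q=(b+b^{-1})\rho$. Its primaries $V_\alpha$ have $\alpha=Q+iP$ with $P\in V_+$. In the normalisation of~\cite{F} the two-point coefficient is $\delta(P_1-P_2^+)A(2Q-\alpha_1)/A(\alpha_2)$, where $P^+$ is the conjugate weight and~\cite{Fat}
\begin{equation}
A(Q+iP)=\big(\pi\mu\gamma(b^2)\big)^{i(P,\rho)/b}
\prod_{e>0}\frac{2\pi b^{-1}}{\Gamma(ib(e,P))\,\Gamma(1+ib^{-1}(e,P))}\ .
\end{equation}
We use the fields $\phi_P=(A(\alpha)/A(2Q-\alpha))^{1/2}V_\alpha$, whose two-point coefficient is $\delta(P_1-P_2^+)$. The factor $A(\alpha)^{-1}$ in the one-point functions of~\cite{FR,F} then becomes $S_b(P)^{-1/2}$, with
\begin{equation}
S_b(P)=A(\alpha)A(2Q-\alpha)=\prod_{e>0}4\sinh\pi b(e,P)\,\sinh\pi b^{-1}(e,P)\ .
\end{equation}

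Choose a proper subset $I\subset\{0,\dots,m\}$ of the walls of $C_\sigma$. Their normals span a subspace $V_I$, and the reflections along these normals generate a group $W_I\subset W^\sigma$. A vector $\Omega\in V_I$ is determined by its labels $\Omega_i$, $i\in I$, computed from~\eqref{labels} with $p=0$. Take $\Omega,\Omega'\in V_I$ with positive integer labels, and a real $\kappa\in V^\sigma$ orthogonal to $V_I$. To these data we associate the one-point coefficient
\begin{equation}\label{UT}
U^T(P)=\frac{\delta^{(r-m)}(P-\pr P)}{\sqrt{o\,S_b(P)}}\,\Psi(P)\ ,\qquad
\Psi(P)=\sum_{w\in W^\sigma}\sum_{u\in W_I}\epsilon(u)e^{-2\pi i(ws_u,P)}\ ,
\end{equation}
where $s_u=\kappa-i(b\Omega+b^{-1}u\Omega')$. We call the data \emph{admissible} if
\begin{equation}\label{adm}
\gcd\Big(\{d_j\}_{j\notin I},\ \sum_{i\in I}d_i\Omega_i,\ \sum_{i\in I}d_i\Omega'_i\Big)=1\ .
\end{equation}
For twisted $A_{2m}$ with $0\in I$ we require in addition that $\Omega_0\Omega_0'$ be even.

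For $sl(n)$, $\sigma=1$ and $0\notin I$, the coefficients~\eqref{UT} are those of~\cite{FR,F}. For twisted $sl(2m+1)$, the choices $I=\emptyset$ and $I=\{1,\dots,m\}$ give the two formulae proposed in~\cite{F}, whose boundary parameters are twice ours.

At real $b$ the normalisation can be checked by the modular bootstrap, as in~\cite{ZZ}. Put $\eta_\sigma(\tau)=\prod_O\eta(|O|\tau)$ and $\tilde\eta_\sigma(\tau)=\prod_O\eta(\tau/|O|)$, so that
\begin{equation}\label{eta}
\eta_\sigma(-1/\tau)=o^{-1/2}(-i\tau)^{m/2}\,\tilde\eta_\sigma(\tau)\ .
\end{equation}
The character of a Verma module with $\sigma$ inserted is $e^{\pi i\tau P^2}/\eta_\sigma(\tau)$, and the untwisted identity brane has $U^T=S_b^{1/2}$. Its overlap with a non-degenerate brane ($I=\emptyset$) is therefore
\begin{equation}
o^{-1/2}\int_{V^\sigma}d^mP\,e^{-2\pi i(\kappa,P)}\frac{e^{-\pi iP^2/\tau}}{\eta_\sigma(-1/\tau)}
=\frac{e^{\pi i\tau\kappa^2}}{\tilde\eta_\sigma(\tau)}\ .
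\end{equation}
This is one twisted Verma character with multiplicity one.

\subsection{Imaginary coupling}

Formula~\eqref{UT} continues to $b=i\beta$ for any $\beta>0$, with
\begin{equation}\label{imag}
S_{i\beta}(P)=\Delta(\beta P)\Delta(P/\beta)\ ,\qquad
s_u=\kappa+\beta\Omega-\beta^{-1}u\Omega'\ .
\end{equation}
The central charge $c=r-12(\beta-\beta^{-1})^2\rho^2$ takes every value $c\leq r$. We fix a square root of $S_{i\beta}$ in each region where it has no zeros, and use the same choice in the minimal models.

\section{Boundary conditions in minimal models}

This section collects the data of the minimal models at finite level.

\subsection{Bulk theory}

A minimal model is specified by coprime integers $p,q>h$~\cite{FKW,Ar1}. Its central charge is that of Toda theory at $b^2=-q/p$. The unitary cosets at level $k$ have $p=k+h$ and $q=p+1$.

The primaries are labelled by pairs $(\lambda;\lambda')$ with $\lambda\in L_W\cap pC$ and $\lambda'\in L_W\cap qC$. Simple currents identify these pairs in orbits of length $z$. We put
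\begin{equation}
v=q\lambda-p\lambda'\ ,\qquad P=v/\sqrt{pq}\ .
\end{equation}
The conformal weight is $P^2/2+(c-r)/24$. A field is determined by the Weyl orbit of $v$, and we denote it by $\phi_v$ with $v$ dominant. By appendix~\ref{app:fields}, the vectors that occur are exactly the $v\in L_W$ with
\begin{equation}\label{semigroup}
(e,v)\notin p\mathbb N_0+q\mathbb N_0\qquad\text{for all roots }e\ .
\end{equation}

\subsection{One-point functions and annulus amplitudes}

The boundary conditions with gluing automorphism $\sigma$ are given by Cardy's construction~\cite{Cardy} and its twisted version~\cite{BFS,GG,Ish}. In appendix~\ref{app:twisted} we derive the formulae in the form that we need. For twisted $A_{2m}$ we assume throughout that $pq$ is even. This includes the unitary models and does not restrict the limiting central charge.

The boundary labels are pairs $B=(a;a')$ with $a\in M_W\cap pC_\sigma$ and $a'\in M_W\cap qC_\sigma$, identified in orbits of length $z_\sigma$. Only fields with $v\in L_W^\sigma$ couple to $B$. Their one-point coefficient is $U_B(v)=\psi_{Bv}/\sqrt{S_{0v}}$, where
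\begin{equation}\label{psi}
\psi_{Bv}=\frac{J_\sigma(a,v/p)\,J_\sigma(a',v/q)^*}{\sqrt{z_\sigma(pq)^m}}\ ,\qquad
S_{0v}=\frac{\Delta(v/p)\Delta(v/q)}{\sqrt{z(pq)^r}}\ .
\end{equation}
For $\sigma=1$, $\psi$ is the modular S-matrix.

The annulus amplitude between $(a_1;a_1')$ and $(a_2;a_2')$ is
\begin{equation}\label{Z}
Z(\tau)=\frac{z_\sigma}{z}\sum_{\lambda,\lambda'}n_\lambda\,n'_{\lambda'}\,\ch_{\lambda\lambda'}(\tau)\ ,\qquad
n_\lambda=n^{(p)}_{\lambda a_1}{}^{a_2}\ ,\quad n'_{\lambda'}=n^{(q)}_{\lambda'a'_1}{}^{a'_2}\ .
\end{equation}
Whenever two boundaries are present, the subscripts $1,2$ number the boundaries. The $\ch_{\lambda\lambda'}$ are the irreducible characters, and
\begin{equation}\label{verlinde}
n^{(p)}_{\lambda a}{}^{\tilde a}=\frac1{z_\sigma p^m}\sum_{v\in L_W^\sigma\cap pC}
J_\sigma(a,v/p)\,J_\sigma(\tilde a,v/p)^*\,\chi_\lambda(v/p)
\end{equation}
are the annulus coefficients of the WZW model at level $p-h$. As matrices in $a,\tilde a$ they represent its fusion ring.

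By the twisted Verlinde formula~\cite{DM}, \eqref{verlinde} is the dimension of the space of blocks on the sphere with insertions $\lambda$, $a$ and the dual of $\tilde a$. Let $E_i,F_i\in\mathfrak g$, $i=0,\dots,m$, be the images of the Chevalley generators of the twisted affine algebra under evaluation at a point. Then
\begin{equation}\label{kernel}
n^{(p)}_{\lambda a}{}^{\tilde a}=\dim\big\{\mathsf u\in\cR_\lambda\text{ of $V^\sigma$-weight }\tilde a-a\ :\
E_i^{a_i}\mathsf u=0\ \text{ for }i=0,\dots,m\big\}\ .
\end{equation}
For $\sigma=1$ this is the formula of~\cite{FF}, which extends the tensor product rule of~\cite{PRV}. In general, a block is an intertwiner to $\cR_\lambda^*$ from the product of the highest weight module $a$ and the lowest weight module dual to $\tilde a$. The product of the two corresponding Verma modules is induced from the Cartan subalgebra. A block is thus a vector of weight $a-\tilde a$ in $\cR_\lambda^*$ that is annihilated by all $F_i^{a_i}$ and all $E_i^{\tilde a_i}$. The two sets of conditions are equivalent by $sl(2)$ representation theory, and complex conjugation gives~\eqref{kernel}.

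\section{The limit of the one-point functions}

From now on $p,q\to\infty$ along any sequence with $q/p\to\beta^2$.

\subsection{Bulk spectrum}

The lattice $L_W/\sqrt{pq}$ has density $\varpi=\sqrt{z(pq)^r}$. In a bounded range of $P$, condition~\eqref{semigroup} removes only the points on a bounded number of hyperplanes. None of these hyperplanes contains $V^\sigma$, because $V^\sigma$ contains the line through $\rho$. The missing points thus form a fraction $O(1/p)$ of all lattice points, and also of the symmetric ones.

Let $f$ be smooth, with compact support in the interior of $V_+$ and away from the zeros of $S_{i\beta}$. In the spirit of~\cite{RW,F} we define the averaged field
\begin{equation}
\phi(f)=\varpi^{-1/2}\sum_vf\big(v/\sqrt{pq}\big)\,\phi_v\ .
\end{equation}
The two-point coefficient of $\phi(f_1)$ and $\phi(f_2)$ is a Riemann sum that tends to $\int f_1(P)f_2(P^+)\,d^rP$. Hence $\phi(f)$ is normalised like the Toda field $\int f(P)\phi_P\,d^rP$.

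\subsection{Arbitrary sequences of boundary conditions}

To a boundary condition $B=(a;a')$ we associate the vector
\begin{equation}
s_B=\sqrt{pq}\,\Big(\frac ap-\frac{a'}q\Big)\ .
\end{equation}
We call a sequence of boundary conditions \emph{convergent} if it has three properties. First, $s_B\to s$ and $a/p\to x$. Second, the labels $a_i=\Omega_i$ and $a_i'=\Omega_i'$ are constant for $i$ in some set $I$. Third, all other labels tend to infinity. We write $\kappa$ for the part of $s$ orthogonal to $V_I$.

If $s_B$ is bounded, then $a_i$ is bounded exactly when $a_i'$ is. Every sequence therefore has a subsequence that is either convergent or has $|s_B|\to\infty$. We claim that the one-point coefficient $U_B(f)$ of $\phi(f)$ satisfies
\begin{equation}\label{result1}
\lim U_B(f)=
\begin{cases}
\displaystyle\int d^rP\,f(P)\,U^T(P)\big|_{b=i\beta}&\text{for a convergent sequence,}\\[2mm]
0&\text{if }|s_B|\to\infty\ ,
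\end{cases}
\end{equation}
where $U^T$ is the Toda coefficient~\eqref{UT} with data $(I,\kappa,\Omega,\Omega')$.

To prove this, let $F$ be the restriction of $f/\sqrt{S_b}$ to $V^\sigma$, taken at $b=i\sqrt{q/p}$. It converges together with all its derivatives. Its Fourier transform $\hat F(s)=\int F(P)e^{-2\pi i(s,P)}d^mP$ therefore decays faster than any power, uniformly in $p$ and $q$. The factors of $\varpi$ cancel, and we have
\begin{equation}
U_B(f)=\sum_{v\in L_W^\sigma}F\big(v/\sqrt{pq}\big)\,\psi_{Bv}+O(1/p)\ .
\end{equation}
The error comes from the missing lattice points and is uniform in $B$. Poisson summation\footnote{Poisson summation is also used in~\cite{GJTW} to control the oscillating terms in a product of two S-matrices, for doubled Chern--Simons theory and away from the walls of the alcove.} and~\eqref{vol} give
\begin{equation}\label{images}
U_B(f)=o^{-1/2}\sum_{w\in W^\sigma}\sum_{u\in\widehat W}\epsilon(u)\,
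\hat F\Big(\sqrt{pq}\;w\big(\tfrac ap-u\tfrac{a'}q\big)\Big)+O(1/p)\ .
\end{equation}
The terms with $|a/p-u(a'/q)|\geq1$ have a vanishing sum in the limit, so only a fixed finite set of $u$ matters.

Since $a/p$ and $a'/q$ lie in the same alcove, $|a/p-u(a'/q)|\geq|a/p-a'/q|$ for all $u$. This proves the second case of~\eqref{result1}.

Now take a convergent sequence. Suppose that a reduced word for $u$ contains the reflection in a wall $j\notin I$. Its first occurrence determines a hyperplane that separates $C_\sigma$ from $uC_\sigma$. The affine root of this hyperplane is the $j$-th simple root plus a non-negative combination of other simple roots. The distance from $a/p$ to the hyperplane is thus at least a constant times $a_j/p$. As $a_j\to\infty$, this $u$ does not contribute to the limit of~\eqref{images}.

The remaining $u$ form the finite group generated by the reflections in the walls $i\in I$, and their linear parts make up $W_I$. They fix the point $x_0\in V_I$ that lies on all these walls. Write
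\begin{equation}\label{split}
a=px_0+\Omega+\xi\ ,\qquad a'=qx_0+\Omega'+\xi'\ ,\qquad\xi,\xi'\perp V_I\ .
\end{equation}
Then $x_0$ cancels in~\eqref{images}, and the argument of $\hat F$ tends to $w(\kappa+\beta\Omega-\beta^{-1}u\Omega')$. By~\eqref{imag} this proves~\eqref{result1}.

\subsection{The boundary conditions that occur}\label{sec:occur}

The data of a convergent sequence are admissible, because $p=\sum_{i=0}^md_ia_i$ and $q=\sum_{i=0}^md_ia'_i$ are coprime. The extra condition for twisted $A_{2m}$ follows from $pq$ being even. We now show that, conversely, all admissible data occur at every $\beta$.

We call the sequence $(p,q)$ \emph{generic} if $|p_0q-q_0p|\to\infty$ for every pair of integers $(p_0,q_0)\neq(0,0)$. This is automatic for irrational $\beta^2$. A sequence that is not generic has a \emph{resonant} subsequence, on which
\begin{equation}
p_0q-q_0p=\ell\neq0\ ,\qquad\beta^2=q_0/p_0\ ,
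\end{equation}
with fixed $\ell$ and coprime $p_0,q_0>0$. The unitary series has $p_0=q_0=\ell=1$.

Prescribing $\Omega$ and $\Omega'$ fixes $p$ and $q$ modulo $\gcd\{d_j\}_{j\notin I}$. By admissibility, the allowed coprime pairs in this residue class have positive density in every open cone of the positive quadrant. Any finite number of strips $|p_0q-q_0p|\leq\text{const}$ has density zero. We can therefore choose a generic sequence in this class with $q/p\to\beta^2$.

The vectors $\xi,\xi'$ in~\eqref{split} run through cosets of the lattice $M_W\cap V_I^\perp$. By appendix~\ref{app:equi}, $\xi'/q$ and $(q\xi-p\xi')/\sqrt{pq}$ become independently and uniformly distributed. We can thus let the second vector tend to $\kappa$, while $x_0+\xi'/q$ tends to any interior point of the face of $C_\sigma$ defined by $I$. This is the required sequence.
\smallskip

The classification contains boundary conditions that are not listed in~\cite{F}. For twisted $sl(3)$, with highest root $\theta$, those without a continuous parameter are
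\begin{equation}
\Psi(P)=4\sinh\big(\pi bj(\theta,P)\big)\sinh\big(\pi b^{-1}j'(\theta,P)\big)\ .
\end{equation}
The choice $I=\{1\}$ gives positive integers $j,j'$, as in~\cite{F}. The choice $I=\{0\}$ gives $(j,j')=(\Omega_0/2,\Omega'_0/2)$, where exactly one entry is not an integer. For types $D$ and $E$, the vertices of $C$ with $d_j>1$ give untwisted branes that have no continuous parameter although $W_I\neq W$.

We can also remove the mismatch noted in~\cite{F}, where non-degenerate Toda branes with special values of $s$ were not obtained from the unitary series. After a Weyl transformation, any $s$ has the form $\nu+x$ with $\nu\in M_R$ and $x$ in the closure of $C_\sigma$. Choose $a'$ with $a'/q\to x$ and all labels of size at least $\sqrt q$, and put $a=a'+\nu$. For $q=p+1$ this sequence converges, with $I=\emptyset$ and $\kappa=s$.

\section{The limit of the boundary spectrum}

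We consider two convergent sequences with the same $\sigma$ and data $I_j,x_j,s_j$, $j=1,2$. We assume in this section that $x_j$ lies only on the walls in $I_j$, so that all other labels grow linearly with $p$. We fix $\tau$ on the positive imaginary axis. The notation $X\asymp Y$ means that $X/Y$ stays between two positive constants for large $p$.

To $x\in V^\sigma$ we associate the $G$-conjugacy class $\cC_x$ of $e^{2\pi ix}\dot\sigma$ in the coset $G\sigma$. Here $\dot\sigma=\sigma$, except for twisted $A_{2m}$. In that case $\dot\sigma=\exp(\frac{\pi i}2\sum_i\theta_i)\,\sigma$, where the $\theta_i$ are the $m$ symmetric positive roots. The stabiliser $K_j$ of $e^{2\pi ix_j}\dot\sigma$ is connected, and its complexified Lie algebra is generated by $V^\sigma$ and the $E_i,F_i$ with $i\in I_j$~\cite{Kac}. It is a torus for a non-degenerate brane. We call a brane point-like if $K_j=G$.

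\subsection{The degree of divergence}

We claim that for every such pair of branes
\begin{equation}\label{result2}
Z(\tau)\asymp p^{D}\ ,\qquad D=\dim\,K_1\backslash G/K_2\ .
\end{equation}
Explicitly, $D=\dim G-\dim K_1-\dim K_2+\dim(K_1\cap gK_2g^{-1})$ for generic $g$.

We first estimate $\|n\|^2=\sum_\lambda n_\lambda^2$. Inserting~\eqref{verlinde} and using the unitarity of the WZW S-matrix, we find
\begin{equation}\label{crossing}
\|n\|^2=\sum_\lambda n^{(p)}_{\lambda a_1}{}^{a_1}\;n^{(p)}_{\lambda a_2}{}^{a_2}\ .
\end{equation}
Let $\mathsf r_j$ be the representation of the semisimple part of the Lie algebra of $K_j$ whose shifted highest weight is given by the constant labels of $a_j$. If we keep only the conditions with $i\in I_j$ in~\eqref{kernel}, the rule of~\cite{PRV} gives
\begin{equation}\label{classical}
n^{(p)}_{\lambda a_j}{}^{a_j}\leq\mu_j(\lambda):=\dim\big(\cR_\lambda\otimes\operatorname{End}\mathsf r_j\big)^{K_j}\ .
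\end{equation}
The omitted conditions involve powers of $E_i$ that grow linearly with $p$. There is thus an $\varepsilon>0$ such that these conditions are empty for $|\lambda|\leq\varepsilon p$, and then~\eqref{classical} is an equality. (For fixed $\lambda$ this is the familiar large level limit, see e.g.~\cite{AFQS}.) Hence
\begin{equation}
\Sigma(\varepsilon p)\leq\|n\|^2\leq\Sigma(\text{const}\cdot p)\ ,\qquad
\Sigma(T)=\sum_{|\lambda|\leq T}\mu_1(\lambda)\mu_2(\lambda)\ .
\end{equation}

By the Peter--Weyl theorem, $\Sigma(T)$ counts the $K_1\times K_2$-equivariant eigenfunctions of the Laplacian on $G$ with values in $\operatorname{End}\mathsf r_1\otimes\operatorname{End}\mathsf r_2$, up to an eigenvalue of order $T^2$. We now use the equivariant Weyl law~\cite{Don,BH}. It concerns a compact group acting isometrically on a closed connected manifold, with an orbit space of dimension $D$. It states that the multiplicity of any irreducible representation up to eigenvalue $T^2$ is $O(T^D)$, and that for the trivial representation it is asymptotic to a positive multiple of $T^D$. Since $\operatorname{End}\mathsf r_j$ contains the trivial representation,
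\begin{equation}\label{norm}
\|n\|^2\asymp p^D\ ,\qquad\text{and likewise}\qquad\|n'\|^2\asymp p^D\ .
\end{equation}

An irreducible character lies between the contribution of its ground state and the Verma character,
\begin{equation}\label{chbound}
e^{\pi i\tau(P^2-r/12)}\leq\ch_{\lambda\lambda'}(\tau)\leq e^{\pi i\tau P^2}/\eta(\tau)^r\ .
\end{equation}
The sum of $e^{\pi i\tau P^2}$ over either of $\lambda,\lambda'$ is bounded, uniformly in the other label and in $p$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{schur}
\sum_{\lambda,\lambda'}|X_\lambda|\,|X'_{\lambda'}|\,e^{\pi i\tau P^2}\leq\text{const}\cdot\|X\|\,\|X'\|
\end{equation}
for arbitrary $X$ and $X'$. With~\eqref{norm} this is the upper bound in~\eqref{result2}.

For the lower bound we must compare multiplicities at two different levels. By symmetry we may take $q\geq p$. In appendix~\ref{app:levels} we show that there is a constant $T$ with
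\begin{equation}\label{compare}
n_\lambda\leq T\sum_{\lambda':\,|P|\leq T}n'_{\lambda'}
\end{equation}
for all $\lambda$ and all large $p$. We multiply by $n_\lambda$, sum over $\lambda$ and use~\eqref{chbound}. This gives $\|n\|^2\leq\text{const}\cdot Z(\tau)$ and completes the proof of~\eqref{result2}.
\smallskip

Two non-degenerate branes have $D=\dim G-2m$, which is $(n-1)^2$ for untwisted $sl(n)$. The density of representations accounts only for a factor $p^r$. The remaining power is due to the multiplicities, which is the mechanism suggested in~\cite{FR}. For untwisted $sl(3)$ we find $D=4$ for two non-degenerate branes, $D=2$ for a non-degenerate and a simply degenerate one, and $D=1$ for two simply degenerate ones. If either brane is point-like, $D=0$.

\subsection{The density of boundary fields}

We now make the additional assumption that
\begin{equation}\label{hyp}
K_1\cap gK_2g^{-1}\ \text{is central in $G$ for some }g\in G\ .
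\end{equation}
This holds whenever one brane is non-degenerate and the other is not point-like. Indeed, the generic stabiliser of a torus acting on $G/K$ is the kernel of the action, and for $K\neq G$ this kernel is central.

Let $g_1$ and $g_2$ be independent and uniformly distributed on $\cC_{x_1}$ and $\cC_{x_2}$. For symmetric $v$, the trace of $e^{2\pi ix}\dot\sigma$ on $\cR_v$ is $\chi_v^\sigma(x)^*$, up to a sign that does not depend on $x$~\cite{FSS}. By Schur's lemma the mean of the trace of $g_1^{-1}g_2$ on $\cR_v$ is
\begin{equation}
\zeta(v)=\chi^\sigma_v(x_1)\,\chi^\sigma_v(x_2)^*/\dim\cR_v
\end{equation}
for symmetric $v$, and zero otherwise. We shall see that $\sum_v|\zeta(v)|^2$ is finite. The element $g_1^{-1}g_2$ then has a square integrable density $H_{x_1x_2}$ with respect to the normalised Haar measure, and we set
\begin{equation}\label{V}
\cV(y)=\Delta(y)\,H_{x_1x_2}(e^{2\pi iy})=i^N\sum_v\zeta(v)J(v,y)\ .
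\end{equation}
For $\sigma=1$ this is, up to a constant, Witten's formula for the volume of the moduli space of flat connections on the three-holed sphere. Its relation to fusion coefficients at large level goes back to~\cite{Wit}, see also~\cite{Def}. Since~\eqref{Z} contains a product of two such coefficients, weak convergence is not enough for us, and we shall prove convergence in the quadratic mean.

Let $\Lambda$ be the lattice of all $\gamma\in L_W$ with $\pr\gamma\in M_R$. It has index $z_\sigma$ in $L_W$, and $\cV$ is periodic under it. The selection rules
\begin{equation}\label{selection}
\pr(\lambda-\rho)\in a_2-a_1+M_R\ ,\qquad\pr(\lambda'-\rho)\in a'_2-a'_1+M_R
\end{equation}
confine $\lambda$ and $\lambda'$ to one coset of $\Lambda$ each. For a resonant sequence we put $\nu=q_0\lambda-p_0\lambda'$ modulo $\Lambda$. This class is eventually constant, because the lattice vectors $q_0a_j-p_0a_j'$ converge to $\sqrt{p_0q_0}\,s_j-\ell x_j$.

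We normalise the amplitude by $\mathcal G=U_{B_1}(\rho)\,U_{B_2}(\rho)$. The field $\phi_\rho$ has the lowest conformal weight, so in a unitary model $\mathcal G$ is the product of the two $g$-factors. We claim that
\begin{equation}\label{result3}
\lim\frac{Z(\tau)}{\mathcal G}=\int_{V_+}d^rP\;\varrho(P)\,\frac{e^{\pi i\tau P^2}}{\eta(\tau)^r}\ ,
\end{equation}
where
\begin{equation}\label{density}
\varrho(P)=
\begin{cases}
\displaystyle|W|\int_GH_{x_1x_2}(g)^2\,dg&\text{for a generic sequence,}\\[4mm]
\displaystyle|\ell|^{-r}\!\!\sum_{\substack{y\in V/\Lambda\\ \ell y=\sqrt{p_0q_0}P-\nu}}\!\!\cV(y)^2&\text{for a resonant sequence.}
\end{cases}
\end{equation}
The proof applies equally when the characters on both sides are replaced by a Weyl invariant smooth function of $P$ with compact support. Thus $\varrho$ is the density of boundary primaries as a function of all their $W$-charges.

We begin by rewriting~\eqref{verlinde} as
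\begin{equation}\label{fourier}
n_\lambda=\frac{\cN_p}{z_\sigma}\,i^N\!\!\sum_{v\in L_W^\sigma\cap pC}\!\!\zeta_p(v)\,J(v,\lambda/p)\ ,
\end{equation}
with
\begin{equation}
\cN_p=\frac{J_\sigma(\rho,\frac{a_1}p)\,J_\sigma(\rho,\frac{a_2}p)^*}{p^m\,\Delta(\rho/p)}>0\ ,\qquad
\zeta_p(v)=\chi_v^\sigma\big(\tfrac{a_1}p\big)\,\chi_v^\sigma\big(\tfrac{a_2}p\big)^*\,\frac{\Delta(\rho/p)}{\Delta(v/p)}\ .
\end{equation}
We define $\cN_q$ in the same way from the primed labels. Since $\vol\Lambda=z_\sigma/\sqrt z$, eq.~\eqref{psi} gives
\begin{equation}\label{G}
\mathcal G=\cN_p\,\cN_q\,(pq)^{r/2}/\vol\Lambda\ .
\end{equation}
At fixed $v$ we have $\zeta_p(v)\to\zeta(v)$. In appendix~\ref{app:tail} we deduce from~\eqref{hyp} that
\begin{equation}\label{tail}
\lim_{T\to\infty}\ \limsup_{p\to\infty}\sum_{\operatorname{dist}(v,\,pL_W^\sigma)>T}|\zeta_p(v)|^2=0\ .
\end{equation}
In particular $\sum_v|\zeta(v)|^2$ is finite.

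The points $v$ that are left out in~\eqref{tail} lie near $z_\sigma$ corners of the alcove, one for each class $\gamma\in L_W^\sigma/L_R^\sigma$. The summand of~\eqref{verlinde} is invariant under $W^\sigma$. Under $v\to v+p\gamma$ it acquires the phase $e^{-2\pi i(a_1-a_2+\lambda-\rho,\gamma)}$. The sum of these phases is $z_\sigma\Theta(\lambda)$, where $\Theta$ is the indicator function of the selection rule~\eqref{selection}. The corners therefore contribute $\cN_p\Theta(\lambda)\big(\cV_T(\lambda/p)+o(1)\big)$ to~\eqref{fourier}, where $\cV_T$ is the series~\eqref{V} truncated to $|v|\leq T$.

As functions of $\lambda$, the $J(v,\lambda/p)$ are orthogonal, with squared norm $zp^r$. Hence~\eqref{tail} implies
\begin{equation}\label{L2}
\lim_{T\to\infty}\ \limsup_{p\to\infty}\ p^{-r}\sum_\lambda
\Big|\frac{n_\lambda}{\cN_p}-\Theta(\lambda)\,\cV_T(\lambda/p)\Big|^2=0\ ,
\end{equation}
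and similarly for $n'$. By~\eqref{schur} and~\eqref{G} we may insert these approximations into $Z/\mathcal G$, with an error that vanishes as $T\to\infty$.

At fixed $T$ the function $\cV_T$ is smooth and bounded, and $\lambda/p-\lambda'/q=P/\sqrt{pq}$. We can therefore evaluate both factors at $y=\lambda'/q$. The region where $y$ is within $\delta$ of a wall contributes $O(\delta)$ to $Z/\mathcal G$. Outside this region, and for bounded $P$, the condition $\lambda\in pC$ is automatic and the characters~\eqref{twining} tend to Verma characters.

Finally we unfold the range of $y$ from $C$ to $V/\Lambda$. This produces a factor $|\Lambda/L_R|/|W|=z/(z_\sigma|W|)$. Up to errors that vanish in the limit, we arrive at
\begin{equation}
\frac Z{\mathcal G}\simeq\frac{\vol\Lambda}{|W|\,(pq)^{r/2}}\sum_{(\lambda,\lambda')}\cV_T(y)^2\,\frac{e^{\pi i\tau P^2}}{\eta(\tau)^r}\ .
\end{equation}
Here $\lambda$ and $\lambda'$ run through their cosets of $\Lambda$, modulo the shifts by $(p\gamma,q\gamma)$ with $\gamma\in\Lambda$.

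This sum is evaluated in appendix~\ref{app:equi}. In the generic case $\cV_T^2$ is replaced by its mean, and in the resonant case by the average that appears in~\eqref{density}. As $T\to\infty$, $\cV_T^2$ tends to $\cV^2$ in $L^1(V/\Lambda)$, and both averages are continuous in this norm. The mean of $\cV^2$ is $|W|\int_GH_{x_1x_2}^2$ by Weyl's integration formula. This proves~\eqref{result3} and~\eqref{density}.

\subsection{Bands in the unitary models}

For $q=p+1$ we have $\varrho(P)=\cV(P-\nu)^2$. The vectors $s_j-x_j$ lie in $M_W$, and $\pr\nu=(s_2-x_2)-(s_1-x_1)$ modulo $M_R$. Replacing $x_j$ by $s_j$ multiplies $\zeta(v)$ by $e^{2\pi i(v-\rho,\nu)}$. Up to a sign, this has the same effect on~\eqref{V} as the shift $P\to P-\nu$. The density at $c=r$ is therefore
\begin{equation}\label{bands}
\varrho(P)=\Big(\prod_{e>0}4\sin^2\pi(e,P)\Big)\,H_{s_1s_2}\big(e^{2\pi iP}\big)^2\ .
\end{equation}
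Its support consists exactly of the momenta with
\begin{equation}
e^{2\pi iP}\in\cC_{s_1}^{-1}\,\cC_{s_2}\ .
\end{equation}
Deciding this condition is the multiplicative Horn problem. Its solutions in an alcove form a convex polytope, also for twisted classes~\cite{Mei}, and for untwisted $SU(n)$ the inequalities are given in~\cite{AW}. The bands are the images of this polytope under the affine Weyl group.

For $sl(2)$ the polytope is an interval on which $\cV$ is constant, and we recover the bands of~\cite{FS,GS}. At higher rank the density varies within a band. As an example, take untwisted $sl(3)$ with $s_1=s_2=\rho/3$, and $p$ divisible by three. For $a_1=a_2=p\rho/3$ the fusion rules~\cite{BMW} give $n_\lambda=\min(\lambda_0,\lambda_1,\lambda_2)$ when $\lambda-\rho\in L_R$. Since $\cN_p\sim27p/16\pi^3$, we obtain
\begin{equation}
\varrho(P)=\Big(\frac{16\pi^3}{27}\,\min_{e>0}\operatorname{dist}\big((e,P),\mathbb Z\big)\Big)^2\ .
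\end{equation}

\section{Conclusion}

The agreement between one-point functions in Toda theories and minimal models extends to all $c\leq r$, all simply-laced algebras and all diagram automorphisms. In particular, the twisted formulae proposed in~\cite{F} are limits of minimal model one-point functions on the whole half-line $b\in i\mathbb R_{>0}$, and the list of degenerate twisted branes has to be enlarged. If the Toda one-point functions are analytic in $b$, this half-line determines them. We have not proved that analyticity, nor the sewing constraints of the twisted branes at real $b$.

On the annulus we have found the degree of divergence for every pair of branes with the same gluing whose unbounded labels grow linearly. Under the condition~\eqref{hyp} we have also found the coefficient. Bands then occur only along resonant sequences of minimal models, so the boundary spectrum distinguishes limits that have the same one-point functions.

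When~\eqref{hyp} fails, as for two simply degenerate $sl(3)$ branes, we have determined the exponent but not the density. We have also kept only the leading term of the amplitude. It would be interesting to compare the subleading terms for $sl(2)$ with the discrete spectrum obtained in~\cite{BGPT} from a contour prescription.

\appendix
\section{The distribution of the labels}

\subsection{Primary fields}\label{app:fields}

Every $v\in L_W$ can be written as $q\lambda-p\lambda'$ with $\lambda,\lambda'\in L_W$, uniquely up to shifts by $(p\gamma,q\gamma)$ with $\gamma\in L_W$. Weyl orbits of $v$ thus correspond to orbits of pairs $(\lambda/p,\lambda'/q)$ under $W\ltimes L_W$. The primaries, with their identifications, are the orbits of pairs that lie in a common open alcove.

A pair fails to do so exactly when $(e,\lambda)/p\geq k\geq(e,\lambda')/q$ for some root $e$ and some integer $k$. In that case
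\begin{equation}
(e,v)=q\big((e,\lambda)-pk\big)+p\big(qk-(e,\lambda')\big)
\end{equation}
lies in $q\mathbb N_0+p\mathbb N_0$. Conversely, since $p$ and $q$ are coprime, every way of writing $(e,v)$ as an integer combination of $q$ and $p$ has this form. This proves~\eqref{semigroup}.

If $v$ is symmetric we can take $\lambda,\lambda'\in L_W^\sigma$, and move them to the fundamental alcove with $W^\sigma\ltimes L_R^\sigma$. Symmetric fields therefore have symmetric labels.

\subsection{Equidistribution}\label{app:equi}

Let $M$ be a lattice in a Euclidean space $E$ of dimension $d$. Let $\xi$ and $\xi'$ each run through a coset of $M$, which may depend on $(p,q)$. We take the pairs modulo the shifts by $(p\gamma,q\gamma)$ with $\gamma\in M$, and put $y=\xi'/q$ and $P=(q\xi-p\xi')/\sqrt{pq}$. We show that for a trigonometric polynomial $Y$ on $E/M$ and a Schwartz function $f$,
\begin{equation}\label{equi}
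\frac{\vol M}{(pq)^{d/2}}\sum_{(\xi,\xi')}Y(y)f(P)\ \longrightarrow\ \int_E\bar Y(P)f(P)\,d^dP\ .
\end{equation}
For a generic sequence, $\bar Y$ is the mean of $Y$. For a resonant sequence we assume that $\nu=q_0\xi-p_0\xi'$ is constant modulo $M$. Then $\bar Y(P)$ is the average of $Y$ over the $|\ell|^d$ solutions of $\ell y=\sqrt{p_0q_0}\,P-\nu$ in $E/M$.

It suffices to take $Y=e^{2\pi i(\alpha,y)}$ with $\alpha$ in the dual lattice $M^*$. Write $\alpha=q\mu'-p\mu$ with $\mu,\mu'\in M^*$. This fixes $\mu$ modulo $qM^*$, and we choose a shortest representative. Then
\begin{equation}
Y(y)=e^{2\pi i[(\mu',\xi')-(\mu,\xi)]}\;e^{2\pi i\sqrt{p/q}\,(\mu,P)}\ .
\end{equation}
The first factor is constant on the cosets, and $q\xi-p\xi'$ runs once through a coset of $M$. By Poisson summation, the left side of~\eqref{equi} is a sum over $\tilde\mu\in\mu+qM^*$ of phases times $\hat f(-\sqrt{p/q}\,\tilde\mu)$. It tends to zero if $|\mu|\to\infty$.

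Otherwise $\mu$ is constant on a subsequence, and then $\mu'=(\alpha+p\mu)/q$ is eventually constant too. For a generic sequence this forces $\mu=\mu'=\alpha=0$. For a resonant sequence it forces $\mu=q_0\gamma$, $\mu'=p_0\gamma$ and $\alpha=\ell\gamma$ with $\gamma\in M^*$. Conversely, each $\alpha=\ell\gamma$ has this representation, and~\eqref{equi} is then a Riemann sum with $\bar Y(P)=e^{2\pi i(\gamma,\sqrt{p_0q_0}P-\nu)}$. In both cases this is the stated average.

\section{The twisted S-matrix}\label{app:twisted}

Twisted boundary states are built from the modular transformation of the twining characters~\cite{BFS}. We derive~\eqref{psi} from these characters, so that the sign of each Ishibashi state is fixed.

\subsection{Twining characters}

Let $\lambda,\lambda'$ be symmetric, and let $\sigma$ fix the highest weight vector. Then
\begin{equation}\label{twining}
\operatorname{tr}\,\sigma\,e^{2\pi i\tau(L_0-c/24)}=\frac1{\eta_\sigma(\tau)}
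\sum_{w\in W^\sigma\ltimes L_R^\sigma}\epsilon(w)\,e^{\pi i\tau pq\,(w(\lambda/p)-\lambda'/q)^2}\ .
\end{equation}
To see this, realise the module as the Drinfeld--Sokolov reduction of the admissible affine module of level $p/q-h$ and shifted weight $\lambda-(p/q)\lambda'$. The reduction is exact and maps Verma modules to Verma modules~\cite{FKW,Ar1}. It commutes with $\sigma$. The eigenvalues of $\sigma$ on the $W$-generators are the same as on $V$, which gives the denominator $\eta_\sigma$.

The admissible module has a BGG resolution~\cite{Ar2}. It is indexed by a copy of the affine Weyl group, whose generators are permuted by $\sigma$ like the affine nodes. Let $\hat\sigma$ be the automorphism that permutes the affine Chevalley generators $f_0,\dots,f_r$. By the Malikov--Feigin--Fuchs formula~\cite{MFF}, each singular vector in the resolution becomes a non-zero monomial when the $f_i$ are made to commute. Hence $\hat\sigma$ fixes every singular vector of symmetric weight.

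The signs in the differential can be taken to be the incidence numbers of the cell complex of the Bruhat order~\cite{Bj}. The sign with which an invariant Verma module enters the twining character then depends only on the Coxeter group and its automorphism. It equals $\epsilon(w)$, as in the integrable case~\cite{FSS}.

Finally $\sigma=\hat\sigma$, except for twisted $A_{2m}$, where $\sigma f_0=-f_0$. There the two differ on the singular vector for $w=(\bar w,\gamma)$ by the parity of its depth,
\begin{equation}
\tfrac12pq\,\gamma^2+(\gamma,q\bar w\lambda-p\lambda')+(\lambda-\bar w\lambda,\lambda')\ .
\end{equation}
In this case all scalar products in $L_W^\sigma=\bigoplus_i\mathbb Z\theta_i$ are even, so the depth is even when $pq$ is even. This establishes~\eqref{twining}.

\subsection{Cardy's conditions}

The function $\psi_{Bv}$ of~\eqref{psi} is antisymmetric under the action of $W^\sigma\ltimes L_R^\sigma$ on $\lambda/p$. Multiply~\eqref{twining}, taken at $-1/\tau$, by $\psi_{Bv}$ and sum over the symmetric fields. The sum unfolds to $|W^\sigma|^{-1}\sum_{v\in L_W^\sigma}$. Poisson summation, together with~\eqref{vol} and~\eqref{eta}, turns it into
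\begin{equation}
\frac1{\tilde\eta_\sigma(\tau)}\sum_{u\in\widehat W}\epsilon(u)\,e^{\pi i\tau pq\,(a/p-u(a'/q))^2}\ .
\end{equation}
This is the Weyl--Kac alternating sum of twisted Verma characters, with leading coefficient one. Thus $\psi$ is the twisted S-matrix.

The multiplicity of $(\lambda;\lambda')$ between $B_1$ and $B_2$ is
\begin{equation}
\sum_v\psi_{B_1v}\,\psi_{B_2v}^*\,\chi_\lambda(v/p)\,\chi_{\lambda'}(v/q)^*\ .
\end{equation}
The summand depends only on the residues $v_1$ and $v_2$ of $v$ modulo $pL_R^\sigma$ and $qL_R^\sigma$. These are arbitrary subject to $v_1-v_2\in L_R^\sigma$, and the symmetric fields correspond to their free $W^\sigma\times W^\sigma$-orbits. We impose the constraint by inserting $z_\sigma^{-1}\sum_{\gamma\in M_W/M_R}e^{2\pi i(\gamma,v_1-v_2)}$, and obtain
\begin{equation}\label{nim}
\sum_{\gamma\in M_W/M_R}n^{(p)}_{\lambda a_1}{}^{a_2+p\gamma}\;n^{(q)}_{\lambda'a_1'}{}^{a_2'+q\gamma}\ .
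\end{equation}
The same element of $\widehat W$ returns both shifted labels to the alcove. The signs therefore cancel, and~\eqref{nim} is a non-negative integer. The shift by $\gamma$ can be traded for a field identification of $(\lambda;\lambda')$, which gives~\eqref{Z}.

No fixed points have to be resolved. If $(w,\gamma)\in W^\sigma\ltimes M_W$ fixes both $a/p$ and $a'/q$, then $p\gamma=a-wa$ and $q\gamma=a'-wa'$ lie in $M_R$. Hence $\gamma\in M_R$, and an element of $\widehat W$ that fixes a point of $C_\sigma$ is trivial.

The boundary states are also complete. Up to normalisation, $J_\sigma(a,v/p)$ is the Fourier transform between antisymmetric functions on the dual groups $M_W/pM_R$ and $L_W^\sigma/pL_R^\sigma$, so it is a square matrix. There are thus as many boundary conditions as symmetric fields.

\section{Estimates for the multiplicities}

\subsection{Comparing two levels}\label{app:levels}

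We prove~\eqref{compare}. Collect the unshifted weight $\lambda-\rho$ and the unshifted labels of the two boundaries into one integer vector $X$. Its level $p-h$ is a linear function of $X$. We write $n(X)$ for the multiplicity~\eqref{kernel}, and establish two properties.

The first is that
\begin{equation}\label{super}
n(X+X')\geq n(X)\qquad\text{whenever }n(X')>0\ .
\end{equation}
This follows by the usual argument for the semigroup property of tensor product multiplicities. Under the Cartan product, $\bigoplus_\lambda\cR_\lambda$ is a ring without zero divisors, on which $\mathfrak g$ acts by derivations. If $E_i^{k+1}\mathsf u=0$ and $E_i^{k'+1}\mathsf u'=0$, then $E_i^{k+k'+1}(\mathsf u\mathsf u')=0$. Multiplication by a non-zero $\mathsf u'$ thus embeds the space~\eqref{kernel} for $X$ into that for $X+X'$. In particular, raising the level by increasing the two zeroth labels does not decrease $n$.

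The second is that for $n(X)>0$ and real $t\geq0$ there is an $X'$ with
\begin{equation}\label{scale}
n(X')>0\ ,\qquad|X'-tX|\leq\text{const}\cdot(1+t)\ .
\end{equation}
Expanding $\chi_\lambda$ in~\eqref{verlinde} gives the Kac--Walton formula
\begin{equation}
n^{(p)}_{\lambda a}{}^{\tilde a}=\sum_{u\in\widehat W}\epsilon(u)\dim\cR_\lambda\big[\,p\,u(\tilde a/p)-a\,\big]\ ,
\end{equation}
where the brackets denote $V^\sigma$-weight spaces. Only a fixed finite set of $u$ contributes. By Kostant's multiplicity formula, $n(X)$ is then a finite signed sum of vector partition functions of affine functions of $X$. Such functions are quasi-polynomial on finitely many rational polyhedra~\cite{Stu}. By Gordan's lemma the range of $X$ is a finite union of sets $\{X_0+\sum_jk_jX_j:k_j\in\mathbb N_0\}$, on each of which $n$ is a polynomial in the $k_j$. Let $d$ bound the degrees of these polynomials.

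If $n(X)>0$, the polynomial on a set containing $X$ is not identically zero. It therefore does not vanish at all integer points $k'$ with $0\leq k_j'-\lfloor tk_j\rfloor\leq d$. A point at which it does not vanish gives~\eqref{scale}.

We apply~\eqref{scale} with $t=(q-p-T_0)/(p-h)$, where the constant $T_0$ is so large that $X'$ has level at most $q-p$. If $q-p\leq T_0$ we take $X'=0$. We then raise the level of $X+X'$ to $q-h$. By~\eqref{super} this gives labels with
\begin{equation}
n^{(q)}_{\tilde\lambda\tilde a_1}{}^{\tilde a_2}\geq n_\lambda\ ,
\end{equation}
which lie within a bounded distance of $(q/p)(\lambda,a_1,a_2)$. Since $s_{B_j}$ is bounded, $\tilde a_j$ is within a bounded distance of $a_j'$.

It remains to pass from $\tilde a_j$ to $a_j'$. For fixed $\nu_1$ and large $q$, only the conditions with $i\in I_1$ matter in $n^{(q)}_{\nu_1a_1'}{}^{\tilde a_1}$. By~\cite{PRV} this number counts the intertwiners into $\cR_{\nu_1}$ from a non-zero representation of $K_1$, which is determined by $\tilde a_1-a_1'$. Every irreducible representation of $K_1$ occurs in some representation of $G$, and $\tilde a_1-a_1'$ takes finitely many values. The number is therefore positive for some $\nu_1$ in a fixed finite set. The same holds for $n^{(q)}_{\nu_2\tilde a_2}{}^{a_2'}$. Hence
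\begin{equation}
n_\lambda\leq\big(n^{(q)}_{\nu_1}\,n^{(q)}_{\tilde\lambda}\,n^{(q)}_{\nu_2}\big)_{a_1'}{}^{a_2'}\ .
\end{equation}
The fusion product of $\nu_1$, $\tilde\lambda$ and $\nu_2$ has a bounded number of summands $\lambda'$, all within a bounded distance of $q\lambda/p$. This proves~\eqref{compare}.

\subsection{The tail of the Verlinde sum}\label{app:tail}

We prove~\eqref{tail}. For a root $e$, let $\langle e\rangle\geq1$ be the distance of the integer $(e,v)$ from $p\mathbb Z$. The roots of $K_j$ are projections of roots of $\mathfrak g$, so the same notation applies to them.

Split $W^\sigma$ into cosets of $W_{I_j}$ and use~\eqref{split}. Then $J_\sigma(a_j,v/p)$ becomes a sum of phases times Weyl numerators of $K_j$ with a fixed highest weight. Each numerator is bounded by a constant times the corresponding Weyl denominator. The function $J_\sigma(\rho,\cdot)$ has a simple zero on each reflection hyperplane of $\widehat W$ and no other zeros. Hence $|J_\sigma(\rho,a_j/p)|\asymp p^{-N_j}$, where $N_j$ is the number of positive roots of $K_j$. It follows that $|\zeta_p(v)|^2$ is bounded by a constant times a finite sum of terms
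\begin{equation}\label{product}
\prod_{\alpha\text{ root of }K_1}\!\!\langle\alpha\rangle
\prod_{\alpha\text{ root of }K_2}\!\!\langle\alpha\rangle\
\prod_{e\text{ root of }G}\!\!\langle e\rangle^{-1}\ .
\end{equation}
In the different terms the $K_j$ are replaced by conjugates under $W^\sigma$. This does not affect~\eqref{hyp}, so it suffices to treat one term.

Cover the closure of $C\cap V^\sigma$ by finitely many small balls. On the ball around $y_0$, let $\Phi$ be the set of roots with $(e,y_0)\in\mathbb Z$. We choose the balls so small that $\langle e\rangle=|(e,v-py_0)|$ for $e\in\Phi$, and $\langle e\rangle\asymp p$ for all other roots. Let $l$ be the dimension of the span of $\pr\Phi$.

For each $v$ we choose $e_1,\dots,e_l\in\Phi$ in turn. At each step $e_k$ has the smallest value of $\langle e\rangle$ among the roots whose projection is independent of the previous ones. Put $t_k=\langle e_k\rangle$, $t_0=1$ and $t_{l+1}=p$. Let $\Phi_k\subset\Phi$ consist of the roots whose projection lies in the span of $\pr e_1,\dots,\pr e_k$. Then $\langle e\rangle\asymp t_k$ on $\Phi_k\setminus\Phi_{k-1}$. There are $O(p^{m-l})$ points $v$ with given $e_k$ and $t_k$.

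Let $y_k$ be a generic point of the $(m-k)$-dimensional affine subspace of $V^\sigma$ through $y_0$ that is orthogonal to $\Phi_k$. The centraliser $G_k$ of $e^{2\pi iy_k}$ has root system $\Phi_k$. By~\eqref{hyp} we have $D=\dim G-\dim K_1-\dim K_2$, and we define
\begin{equation}
\delta_k=D-\big[\dim G_k-\dim(G_k\cap K_1)-\dim(G_k\cap K_2)+m-k\big]\ .
\end{equation}
Counting roots, the exponent of $t_k$ in~\eqref{product} is $\delta_k-\delta_{k-1}-1$, and the exponent of $p$ is $l-m-\delta_l$. The sum of~\eqref{product} over a range in which each $t_k$ varies by a factor of two is therefore at most a constant times
\begin{equation}\label{block}
\prod_{k=0}^{l}\big(t_k/t_{k+1}\big)^{\delta_k}\ .
\end{equation}

We claim that $\delta_k\geq1$ unless $e^{2\pi iy_k}$ is central. Let $K_1\times K_2$ act on $G$ by left and right multiplication. Then $G_k$ is the fixed point set of the element $\mathsf t=(e^{2\pi iy_k},e^{2\pi iy_k})$. Choose a point of $G_k$ whose stabiliser $S$ is minimal among the points of $G_k$, and let $Y$ be the normal space to its orbit. By the slice theorem, small vectors of $Y$ that are fixed by $\mathsf t$ give points of $G_k$ with stabilisers contained in $S$. By minimality these stabilisers equal $S$, so $Y^{\mathsf t}=Y^S$.

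The $\mathsf t$-fixed tangent vectors to the orbit are generated by $(G_k\cap K_1)\times(G_k\cap K_2)$. A diagonal torus of dimension $m-k$ in this group acts trivially on $G_k$. Hence $\dim Y^S\geq D-\delta_k$. If $e^{2\pi iy_k}$ is not central, \eqref{hyp} shows that the orbit is not principal, so $Y\neq Y^S$. Then $D=\dim Y/S\geq\dim Y^S+1$, which proves the claim.

The element $e^{2\pi iy_k}$ is central only if $y_0\in L_W^\sigma$ and $k=l=m$, and then $\delta_m=0$. If $y_0\notin L_W^\sigma$, the product~\eqref{block} is at most $1/p$, and the whole ball contributes $O(p^{-1}\log^mp)$. If $y_0\in L_W^\sigma$, the product is at most $1/t_m$, with $t_m\asymp|v-py_0|$. The points with $|v-py_0|>T$ then contribute $O(T^{-1}\log^mT)$, uniformly in $p$. This proves~\eqref{tail}.

\begin{thebibliography}{99}
\bibitem{RW} I.~Runkel, G.~M.~T.~Watts, {\em A non-rational CFT with $c=1$ as a limit of minimal models}, JHEP {\bf 09} (2001) 006, hep-th/0107118
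\bibitem{Sch} V.~Schomerus, {\em Rolling tachyons from Liouville theory}, JHEP {\bf 11} (2003) 043, hep-th/0306026
\bibitem{FS} S.~Fredenhagen, V.~Schomerus, {\em Boundary Liouville theory at $c=1$}, JHEP {\bf 05} (2005) 025, hep-th/0409256
\bibitem{FR} V.~Fateev, S.~Ribault, {\em Conformal Toda theory with a boundary} (2010), 1007.1293
\bibitem{F} S.~Fredenhagen, {\em Boundary conditions in Toda theories and minimal models} (2010), 1012.0485
\bibitem{GS} M.~R.~Gaberdiel, P.~Suchanek, {\em Limits of minimal models and continuous orbifolds} (2011), 1112.1708
\bibitem{McE} W.~McElgin, {\em Notes on Liouville theory at $c\leq1$} (2007), 0706.0365
\bibitem{RS} S.~Ribault, R.~Santachiara, {\em Liouville theory with a central charge less than one} (2015), 1503.02067
\bibitem{BERW} M.~Biancotto, L.~Eberhardt, V.~A.~Rodriguez, Z.-Y.~Wang, {\em The Runkel-Watts string} (2026), 2607.19462
\bibitem{DEI} T.~Dupic, B.~Estienne, Y.~Ikhlef, {\em The imaginary Toda field theory} (2018), 1809.05568
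\bibitem{Sar} G.~Sarkissian, {\em Some remarks on D-branes and defects in Liouville and Toda field theories} (2011), 1108.0242
\bibitem{CH} B.~Cercl\'e, N.~Huguenin, {\em Boundary Toda conformal field theory from the path integral} (2024), 2402.02888
\bibitem{BGPT} P.~Betzios, P.~Ghiringhelli, O.~Papadoulaki, I.~Tsiares, {\em Boundary $c\leq1$ Liouville CFT from the bootstrap} (2026), 2611.05378
\bibitem{Kac} V.~G.~Kac, {\em Infinite Dimensional Lie Algebras}, Cambridge University Press (1990), chapters 6 and 8
\bibitem{Fat} V.~A.~Fateev, {\em Normalization factors, reflection amplitudes and integrable systems} (2001), hep-th/0103014
\bibitem{ZZ} A.~B.~Zamolodchikov, Al.~B.~Zamolodchikov, {\em Liouville field theory on a pseudosphere} (2001), hep-th/0101152
\bibitem{FKW} E.~Frenkel, V.~Kac, M.~Wakimoto, {\em Characters and fusion rules for $W$-algebras via quantized Drinfeld-Sokolov reduction}, Commun. Math. Phys. {\bf 147} (1992) 295
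\bibitem{Ar1} T.~Arakawa, {\em Representation theory of $W$-algebras}, Invent. Math. {\bf 169} (2007) 219
\bibitem{Cardy} J.~L.~Cardy, {\em Boundary conditions, fusion rules and the Verlinde formula}, Nucl. Phys. {\bf B324} (1989) 581
\bibitem{BFS} L.~Birke, J.~Fuchs, C.~Schweigert, {\em Symmetry breaking boundary conditions and WZW orbifolds}, Adv. Theor. Math. Phys. {\bf 3} (1999) 671, hep-th/9905038
\bibitem{GG} M.~R.~Gaberdiel, T.~Gannon, {\em Boundary states for WZW models}, Nucl. Phys. {\bf B639} (2002) 471, hep-th/0202067
\bibitem{Ish} H.~Ishikawa, {\em Boundary states in coset conformal field theories}, Nucl. Phys. {\bf B629} (2002) 209, hep-th/0111230
\bibitem{DM} T.~Deshpande, S.~Mukhopadhyay, {\em Crossed modular categories and the Verlinde formula for twisted conformal blocks} (2019), 1909.10799
\bibitem{FF} A.~J.~Feingold, S.~Fredenhagen, {\em A new perspective on the Frenkel-Zhu fusion rule theorem}, J. Algebra {\bf 320} (2008) 2079
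\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao, V.~S.~Varadarajan, {\em Representations of complex semi-simple Lie groups and Lie algebras}, Ann. Math. {\bf 85} (1967) 383
\bibitem{GJTW} S.~Guan, Q.~Jia, J.~Tian, Y.-N.~Wang, {\em Large-level limit of doubled Chern-Simons theory part I: regular sector, boundaries and interfaces} (2026), 2610.26735
\bibitem{AFQS} A.~Y.~Alekseev, S.~Fredenhagen, T.~Quella, V.~Schomerus, {\em Non-commutative gauge theory of twisted D-branes}, Nucl. Phys. {\bf B646} (2002) 127, hep-th/0205123
\bibitem{Don} H.~Donnelly, {\em $G$-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles}, Math. Ann. {\bf 237} (1978) 23
\bibitem{BH} J.~Br\"uning, E.~Heintze, {\em Representations of compact Lie groups and elliptic operators}, Invent. Math. {\bf 50} (1979) 169
\bibitem{FSS} J.~Fuchs, B.~Schellekens, C.~Schweigert, {\em From Dynkin diagram symmetries to fixed point structures}, Commun. Math. Phys. {\bf 180} (1996) 39, hep-th/9506135
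\bibitem{Wit} E.~Witten, {\em On quantum gauge theories in two dimensions}, Commun. Math. Phys. {\bf 141} (1991) 153
\bibitem{Def} M.~Defosseux, {\em Fusion coefficients and random walks in alcoves} (2013), 1307.3830
\bibitem{Mei} E.~Meinrenken, {\em Convexity for twisted conjugation}, Math. Res. Lett. {\bf 24} (2017) 1797
\bibitem{AW} S.~Agnihotri, C.~Woodward, {\em Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. {\bf 5} (1998) 817
\bibitem{BMW} L.~B\'egin, P.~Mathieu, M.~A.~Walton, {\em $\widehat{su}(3)_k$ fusion coefficients}, Mod. Phys. Lett. {\bf A7} (1992) 3255
\bibitem{Ar2} T.~Arakawa, {\em Two-sided BGG resolutions of admissible representations}, Represent. Theory {\bf 18} (2014) 183
\bibitem{MFF} F.~G.~Malikov, B.~L.~Feigin, D.~B.~Fuchs, {\em Singular vectors in Verma modules over Kac-Moody algebras}, Funct. Anal. Appl. {\bf 20} (1986) 103
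\bibitem{Bj} A.~Bj\"orner, {\em Posets, regular CW complexes and Bruhat order}, European J. Combin. {\bf 5} (1984) 7
\bibitem{Stu} B.~Sturmfels, {\em On vector partition functions}, J. Combin. Theory {\bf A72} (1995) 302
\end{thebibliography}

\end{document}
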